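# Short proofs of the local Torelli theorem and the Fujiki relation for singular symplectic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Kirschner's *Irreducible Symplectic Complex Spaces*, at full strength. The hard step in the local Torelli theorem is base change for the non-proper family of smooth loci. We obtain it by showing that a certain torsion module is finitely generated and stable under the Gauss–Manin connection, hence zero. The Fujiki relation follows from the Leibniz rule. Its proof uses no deformation theory and no hypothesis on the codimension of the singular locus.

## 1. Introduction

### 1.1. Statements

A normal complex space $X$ is *symplectic* if $X_{\rm reg}$ carries a closed nondegenerate holomorphic 2-form that extends to every resolution of $X$.

Call a proper flat morphism $f\colon\mathcal X\to S$ *admissible* if $S$ is a complex manifold and every fibre $X_s$ is Kähler, has rational singularities, and has singular locus of codimension at least 4. Let $g\colon\mathcal Y\to S$ be the restriction of $f$ to the open set where $f$ is submersive. Its fibres are $Y_s=(X_s)_{\rm reg}$. Write
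$$\Omega^p=\Omega^p_{\mathcal Y/S},\qquad \mathcal H^k=R^kg_*\Omega^\bullet,\qquad F^p\mathcal H^k=\operatorname{im}\bigl(R^kg_*\Omega^{\ge p}\to\mathcal H^k\bigr).$$
For a single fibre, these formulas define $H^k(Y_s,\mathbb C)$ and its filtration $F^p$.

Call such a direct image *good* if it is locally free of finite rank and commutes with base change. The second condition means that, for every $s\in S$, its fibre at $s$ maps isomorphically to the corresponding cohomology group of $Y_s$.

Suppose that $S$ is simply connected, $t\in S$, and $\mathcal H^2$ and $F^2\mathcal H^2$ are good. Transporting $F^2H^2(Y_s)$ to $H^2(Y_t,\mathbb C)$ by the Gauss–Manin connection then defines a holomorphic *period map*
$$\mathcal P\colon S\to\operatorname{Gr}\bigl(H^2(Y_t,\mathbb C)\bigr).$$

**Theorem A (local Torelli).** *Let $f$ be admissible and semi-universal at $t$, with $S$ simply connected. Suppose that $X_t$ is symplectic and $h^0(Y_t,\Omega^2)=1$. Then $\mathcal P\colon S\to\mathbb P(H^2(Y_t,\mathbb C))$ is well defined, and $d\mathcal P_t$ is injective with one-dimensional cokernel.*

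Next, let $X$ be a compact connected Kähler symplectic space of dimension $2n$ with $h^0(X_{\rm reg},\Omega^2)=1$. Let $\pi\colon\tilde X\to X$ be a resolution. Let $w\in H^2(\tilde X,\mathbb C)$ be the class of the symplectic form, scaled so that $\int w^n\bar w^n=1$. Put
$$q(x)=\frac n2\int_{\tilde X}(w\bar w)^{n-1}x^2+(1-n)\int_{\tilde X}w^{n-1}\bar w^nx\int_{\tilde X}w^n\bar w^{n-1}x .$$
The *Beauville–Bogomolov form* of $X$ is $q_X(a)=q(\pi^*a)$. (The definition in [Ki] prints $n-1$ for $1-n$. The computations there use the standard sign, as we do.)

**Theorem B (Fujiki relation).** *For such an $X$ and all $a\in H^2(X,\mathbb C)$,*
$$\int_Xa^{2n}=\binom{2n}{n}q_X(a)^n .$$

Theorem A rests on the following result, also due to Kirschner.

**Theorem C.** *Let $f$ be admissible. For $k\le2$ and all $p$, the sheaves $F^p\mathcal H^k$ and $R^{k-p}g_*\Omega^p$ are good. The Frölicher spectral sequence of $g$ degenerates at $E_1$ in total degrees at most 2.*

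In §6 we deduce Kirschner's supplement "Local Torelli, II". We thus reprove all four of the new theorems stated in the introduction of [Ki].

### 1.2. Previous proofs

For manifolds, Theorem A is due to Beauville [Be83] and Theorem B to Fujiki [Fu]. Namikawa [Na] and Matsushita [Ma] treated $\mathbb Q$-factorial projective varieties with singular locus of codimension at least 4. Menet [Me, §3.4] gave a streamlined proof for orbifolds.

The only proof of Theorems A and C in this generality that I know is Kirschner's [Ki]. It starts from a theorem of Ohsawa on a single fibre and lifts degeneration to all infinitesimal neighbourhoods by counting lengths. It returns to the actual family through the finiteness theorem for local cohomology and a formal comparison theorem for non-proper maps. The local Torelli theorem of Bakker and Lehn [BL22, Prop. 5.5] concerns locally trivial deformations, whereas Theorem A allows the singularities and the topology to change.

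Kirschner proves Theorem B when the singular locus has codimension at least 4. He uses unobstructedness, Theorem A, Thom's isotopy lemma and a limit argument. Schwald [Sc] treats projective $X$ through terminal models. Bakker and Lehn [BL22, §5] treat Kähler $X$ with $H^1(X,\mathcal O_X)=0$ and no codimension hypothesis. Theirs is the simplest proof I know in this generality. It uses the Kebekus–Schnell extension theorem, unobstructedness of locally trivial deformations, and local Torelli. The recent survey [BMS] also refers to local Torelli for the proof.

### 1.3. What is new

The contribution is two arguments.

1. **Base change from the connection** (§3, Step 2). We show directly that coordinates on $S$ are non-zero-divisors on $\mathcal H^3$, without knowing that this sheaf is coherent. This replaces the infinitesimal lifting, the length count and the formal comparison theorem.
2. **The Fujiki relation on one fixed space** (§5). We apply a derivation to a differential form that vanishes for reasons of degree. The singularities cause no trouble because Poisson brackets extend across them by normality.

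We also avoid the finiteness theorem for local cohomology and mixed Hodge theory. No result proved in [Ki] is used.

### 1.4. Results used

Besides the Hodge theory of compact Kähler manifolds and Grauert's coherence theorem, we use the following facts. All except (F2) are also inputs to [Ki].

**(F1)** Symplectic singularities are rational [Be00, Prop. 1.3], and rational singularities are Cohen–Macaulay. A reduced compact Kähler space has a projective resolution $\pi\colon\tilde X\to X$, with $\tilde X$ Kähler, that is an isomorphism over $X_{\rm reg}$ (Hironaka; see also [Va]). We always use such a resolution.

**(F2)** On a projective scheme, a line bundle of degree zero on all curves has a power algebraically equivalent to zero [Kl]. In particular, its first Chern class is torsion.

**(F3)** (Scheja; see [BS, II, Thm. 3.6].) Let $Z$ be Cohen–Macaulay, and let $j\colon U\to Z$ be the inclusion of the complement of an analytic subset of codimension at least 4. Then $j_*\mathcal O_U=\mathcal O_Z$ and $R^1j_*\mathcal O_U=R^2j_*\mathcal O_U=0$.

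**(F4)** [KO] For any submersion $g\colon \mathcal Y\to S$ of manifolds, the connecting homomorphisms of
$$0\to g^*\Omega^1_S\otimes\Omega^{\bullet-1}\to\Omega^\bullet_{\mathcal Y}\big/\bigl(g^*\Omega_S^2\wedge\Omega_{\mathcal Y}^{\bullet-2}\bigr)\to\Omega^\bullet\to0$$
define an integrable connection $\nabla$ on every $\mathcal H^k$. This is the Gauss–Manin connection.

**(F5)** [Pa] If $f$ is semi-universal at $t$ and $X_t$ is reduced, the Kodaira–Spencer map $T_tS\to\operatorname{Ext}^1(\Omega^1_{X_t},\mathcal O_{X_t})$ is bijective.

**(F6)** [Oh, Thm. 1] Let $X$ be a compact Kähler space of pure dimension with singular locus of codimension at least 4. The Frölicher spectral sequence of $Y=X_{\rm reg}$ degenerates at $E_1$ in total degrees at most 2. Thus, for $k\le2$, there are exact sequences
$$0\to\mathbb H^k(Y,\Omega^{\ge p+1})\to\mathbb H^k(Y,\Omega^{\ge p})\to H^{k-p}(Y,\Omega^p)\to0 .$$

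Fact (F6) concerns one space, and the passage to families is proved in full below. Theorem B needs only (F1) and (F2).

## 2. Two lemmas

The first lemma is known. The argument follows [KM, §12.1]; compare [BL21, Lemma 2.1].

**Lemma 1.** *Let $X$ be a compact Kähler space with rational singularities. Then $\pi^*$ is injective on $H^2(X,\mathbb C)$, and its image contains $H^{2,0}(\tilde X)$ and $H^{0,2}(\tilde X)$. The map $H^k(X,\mathbb C)\to H^k(X,\mathcal O_X)$ is surjective for $k\le2$.*

*Proof.* Push forward the exponential sequence of $\tilde X$. Since $R\pi_*\mathcal O_{\tilde X}=\mathcal O_X$ and $\exp\colon\mathcal O_X\to\mathcal O_X^*$ is surjective, we get
$$R^1\pi_*\mathbb Z=0,\qquad R^1\pi_*\mathcal O^*\cong R^2\pi_*\mathbb Z .$$
By the first equality and the Leray spectral sequence, $\pi^*$ is bijective on $H^0$ and $H^1$, and
$$0\to H^2(X,\mathbb C)\to H^2(\tilde X,\mathbb C)\to H^0(X,R^2\pi_*\mathbb C)$$
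is exact.

Let $\Phi$ be a fibre of $\pi$. By the second isomorphism, every class in $H^2(\Phi,\mathbb Z)$ is a first Chern class. By (F2), the classes of curves therefore span $H_2(\Phi,\mathbb Q)$. Forms of type $(2,0)$ or $(0,2)$ vanish on curves. So their classes vanish on every $\Phi$ and come from $X$.

The last assertion follows because $H^k(X,\mathcal O_X)=H^{0,k}(\tilde X)$. ∎

**Lemma 2.** *Let $f$ be admissible.*

*(a) $R^kf_*\mathcal O_{\mathcal X}=R^kg_*\mathcal O_{\mathcal Y}$ for $k\le2$.*

*(b) $R^kg_*\Omega^p$ is coherent for $k\le2$ and all $p$.*

*(c) Restriction $\operatorname{Ext}^1(\Omega^1_{X_s},\mathcal O_{X_s})\to H^1(Y_s,T_{Y_s})$ is bijective.*

*(d) $\mathcal H^k$ is coherent for $k\le2$, and $F^1\mathcal H^k$ has finitely generated stalks for $k\le3$.*

*Proof.* By flatness, $\mathcal X$ is Cohen–Macaulay and $\mathcal X\setminus\mathcal Y$ has codimension at least 4. Let $j\colon\mathcal Y\to\mathcal X$ be the inclusion. By (F3), the cone of $\mathcal O_{\mathcal X}\to Rj_*\mathcal O_{\mathcal Y}$ has cohomology only in degrees $\ge3$.

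Let $G$ be coherent on $\mathcal X$ and locally free on $\mathcal Y$. Applying $R\mathcal Hom(G,-)$ and adjunction, we see that the cone of
$$R\mathcal Hom(G,\mathcal O_{\mathcal X})\longrightarrow Rj_*(G^\vee|_{\mathcal Y})$$
also lies in degrees $\ge3$. Hence
$$R^kf_*R\mathcal Hom(G,\mathcal O_{\mathcal X})\cong R^kg_*(G^\vee|_{\mathcal Y})\qquad(k\le2).$$
The left side is coherent by Grauert's theorem. Taking $G=\mathcal O_{\mathcal X}$ gives (a), and taking $G=(\Omega^p_{\mathcal X/S})^\vee$ gives (b). For (c), take the base to be the point $s$ and $G=\Omega^1_{X_s}$.

For (d), use the $\mathcal O_S$-linear spectral sequence $E_1^{p,q}=R^qg_*\Omega^p\Rightarrow\mathcal H^{p+q}$. Its rows $q\le2$ are coherent. The terms $E_\infty^{p,q}$ with $p+q\le2$ are obtained from these rows alone by finitely many kernels and cokernels, so they are coherent.

For $k\le3$, the graded pieces of $F^1\mathcal H^k$ are subquotients of the $E_1^{p,k-p}$ with $p\ge1$. These also lie in the rows $q\le2$, and $\mathcal O_{S,s}$ is noetherian. ∎

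## 3. Proof of Theorem C

Fix $s\in S$ and a coordinate function $z$ vanishing at $s$. The restriction of $f$ to $S'=\{z=0\}$ is again admissible. Write $g'$ for its submersive part.

Let $K$ be one of the sheaves $\Omega^p$ or the complex $\Omega^\bullet$, and let $K'$ be its analogue for $g'$. Put $M^k=(R^kg_*K)_s$ and $M'^k=(R^kg'_*K')_s$. The exact sequence $0\to K\xrightarrow{z}K\to K'\to0$ gives an exact sequence
$$M^k\xrightarrow{\,z\,}M^k\to M'^k\to M^{k+1}\xrightarrow{\,z\,}M^{k+1}.\tag{1}$$

**Lemma 3.** *Fix $K$ and $m\le2$. Suppose that $M^k\to\mathbb H^k(Y_s,K|_{Y_s})$ is surjective for all admissible families, all $s$ and all $k\le m$. Then $R^kg_*K$ is good for $k\le m$, and $z$ is injective on $M^k$ for $k\le m+1$.*

*Proof.* The sheaves $R^kg_*K$ with $k\le m$ are coherent by Lemma 2. We use induction on $\dim S$, the case of a point being trivial.

Let $k\le m$. By induction, $M'^k$ is free over $\mathcal O_{S',s}$ with fibre $\mathbb H^k(Y_s,K|_{Y_s})$. By Nakayama's lemma, $M^k\to M'^k$ is surjective. By (1), $z$ is then injective on $M^k$ for $k\le m+1$, and $M^k/zM^k=M'^k$ for $k\le m$.

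A finitely generated module $M$ over a noetherian local ring $R$ is free if an element $z$ of the maximal ideal is injective on $M$ and $M/zM$ is free over $R/z$. So, for $k\le m$, the module $M^k$ is free and has the required fibre. ∎

### Step 1. The structure sheaf

This is the argument of Du Bois and Jarraud [DJ]. For $k\le2$, the map
$$(R^kf_*\mathbb C)_s=H^k(X_s,\mathbb C)\to H^k(X_s,\mathcal O)=H^k(Y_s,\mathcal O)$$
is surjective by Lemmas 1 and 2(a). It factors through $(R^kg_*\mathcal O)_s$. By Lemma 3,
$$z\text{ is injective on }(R^kg_*\mathcal O)_s\text{ for }k\le3.\tag{2}$$

### Step 2. The de Rham complex

Let $k\le3$, and let $N\subset\mathcal H^k_s$ be the submodule of elements killed by a power of $z$. We claim that $N=0$.

By (2), $N$ maps to zero in $(R^kg_*\mathcal O)_s$. So $N\subset(F^1\mathcal H^k)_s$, and $N$ is finitely generated by Lemma 2(d). Choose the least $e\ge0$ with $z^eN=0$, and suppose that $e\ge1$.

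Put $\delta=\nabla_{\partial/\partial z}$. For $x\in N$ we have
$$0=\delta(z^ex)=e\,z^{e-1}x+z^e\delta x .$$
Multiplying by $z$ shows that $\delta x\in N$. Hence $z^e\delta x=0$, and therefore $z^{e-1}x=0$. This contradicts the choice of $e$, so $N=0$.

By (1), restriction to $S'$ is now surjective on $\mathcal H^k_s$ for $k\le2$. This holds for every admissible family, so we can repeat it until the base is a point. Thus $\mathcal H_s^k\to H^k(Y_s,\mathbb C)$ is surjective. By Lemma 3, $\mathcal H^k$ is good for $k\le2$.

### Step 3. The filtration

We show by induction on $p$ that $R^kg_*\Omega^{\ge p}$ is good for $k\le2$ and all admissible families. Step 2 is the case $p=0$.

Assume the claim for $p$. By (F6), the composite
$$(R^kg_*\Omega^{\ge p})_s\to\mathbb H^k(Y_s,\Omega^{\ge p})\to H^{k-p}(Y_s,\Omega^p)$$
is surjective for $k\le2$. It factors through $(R^{k-p}g_*\Omega^p)_s$. By Lemma 3, $R^{k-p}g_*\Omega^p$ is good for $k\le2$.

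Consequently $R^kg_*\Omega^{\ge p}\to R^{k-p}g_*\Omega^p$ is a fibrewise surjective map of vector bundles for every $k\le2$. The long exact sequence therefore breaks into short exact sequences
$$0\to R^kg_*\Omega^{\ge p+1}\to R^kg_*\Omega^{\ge p}\to R^{k-p}g_*\Omega^p\to0\qquad(k\le2).\tag{3}$$
The kernel is a vector bundle, and (F6) identifies its fibres with $\mathbb H^k(Y_s,\Omega^{\ge p+1})$. This completes the induction.

The sequences (3) show that $F^p\mathcal H^k=R^kg_*\Omega^{\ge p}$ for $k\le 2$. They also show that all differentials of the Frölicher spectral sequence starting in total degree at most 2 vanish. Theorem C follows. ∎

## 4. Proof of Theorem A

By Theorem C, the period map is well defined, and $F^2\mathcal H^2$ is a line subbundle of $\mathcal H^2$. Near $t$ it is generated by the class of a closed relative 2-form $\sigma$. The restriction $\sigma_t$ is nonzero, hence symplectic.

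Write $H=H^2(Y_t,\mathbb C)$ and $F^p=F^pH$. The generator $[\sigma_t]$ identifies the tangent space $\operatorname{Hom}(F^2,H/F^2)$ of $\mathbb P(H)$ with $H/F^2$. Under this identification,
$$d\mathcal P_t(\xi)=(\nabla_\xi[\sigma])(t)\bmod F^2 .$$

We compute this as in [Gr] and [KO]. The computation does not need properness. Extend $\xi$ to a vector field near $t$, and cover $\mathcal Y$ over a neighbourhood of $t$ by product charts $W_i$. On $W_i$, let $\xi_i$ be the horizontal lift of $\xi$. Let $\sigma_i$ be the lift of $\sigma$ that contains no differentials of base coordinates, so that $\iota_{\xi_i}\sigma_i=0$.

By (F4), we obtain $\nabla_\xi[\sigma]$ by taking the Čech–de Rham differential of $(\sigma_i)$, contracting with a lift of $\xi$, and restricting to the fibres. The resulting cocycle has no component in $\check C^2(\mathcal O)$. Up to sign, its component in $\check C^1(\Omega^1)$ is
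$$\iota_{\xi_i}(\sigma_j-\sigma_i)=\iota_{\xi_i-\xi_j}\sigma .$$
The cocycle $(\xi_i-\xi_j)|_{Y_t}$ represents the Kodaira–Spencer class of $\xi$. So $d\mathcal P_t$ takes values in $F^1/F^2=H^1(Y_t,\Omega^1)$, and up to sign it is the composite
$$T_tS\longrightarrow\operatorname{Ext}^1(\Omega^1_{X_t},\mathcal O_{X_t})\longrightarrow H^1(Y_t,T_{Y_t})\xrightarrow{\ v\mapsto\iota_v\sigma_t\ }H^1(Y_t,\Omega^1).$$
These three maps are bijective, by (F5), Lemma 2(c) and the nondegeneracy of $\sigma_t$ respectively. Hence $d\mathcal P_t$ is injective, with cokernel
$$H/F^1=H^2(Y_t,\mathcal O)=H^2(X_t,\mathcal O)=H^{0,2}(\tilde X_t).$$
The form $\sigma_t$ spans $H^0(Y_t,\Omega^2)$ and extends to $\tilde X_t$. So $h^{0,2}(\tilde X_t)=h^{2,0}(\tilde X_t)=1$. ∎

## 5. Proof of Theorem B

Of the preceding results, this section uses only Lemma 1. Let $\sigma$ be the holomorphic 2-form on $\tilde X$ representing $w$. It spans $H^{2,0}(\tilde X)$, so we can write
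$$\pi^*a=\lambda w+\beta+\mu\bar w,\qquad\beta\in H^{1,1}(\tilde X).$$
Put
$$m_k=\int_{\tilde X}(w\bar w)^{n-k}\beta^{2k}\qquad(0\le k\le n).$$
Then $m_0=1$. Comparing types in the definition of $q$ gives
$$q(\beta)=\tfrac n2\,m_1,\qquad q_X(a)=\lambda\mu+q(\beta).\tag{4}$$
We shall find a recursion for the $m_k$.

### Step 1. A representative of $\beta$ built from functions on $X$

By Lemma 1, $\beta=\pi^*b$ for some $b\in H^2(X,\mathbb C)$. The image of $b$ in $H^2(X,\mathcal O_X)=H^{0,2}(\tilde X)$ is zero. So on some finite open cover $(V_i)$ of $X$, the class $b$ is represented by a locally constant cocycle of the form
$$u_{jl}-u_{il}+u_{ij},\qquad u_{ij}=-u_{ji}\in\mathcal O_X(V_i\cap V_j).$$
In particular, $(du_{ij})$ is a 1-cocycle.

Let $(\rho_j)$ be a smooth partition of unity on $\tilde X$ subordinate to $(\pi^{-1}V_j)$. By the usual Čech–de Rham formula, the forms $\sum_jd\rho_j\wedge du_{ji}$ on $\pi^{-1}V_i$ glue to a closed form representing $\pm\beta$. This form has no $(0,2)$-part. Its $(1,1)$-part
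$$\alpha=\sum_j\bar\partial\rho_j\wedge du_{ji}$$
is therefore a Dolbeault representative of $\pm\beta$. Hence
$$m_k=\int_{\tilde X}(\sigma\bar\sigma)^{n-k}\alpha^{2k}.$$

### Step 2. A derivation

On $X_{\rm reg}\cap V_i\cap V_j$, define the Hamiltonian vector field $v_{ji}$ by $\iota_{v_{ji}}\sigma=du_{ji}$. On smooth forms on $X_{\rm reg}\cap V_i$, set
$$D=\sum_j\bar\partial\rho_j\wedge\iota_{v_{ji}} .$$
This is independent of $i$, because $(v_{ij})$ is a cocycle and $\sum_j\bar\partial\rho_j=0$. The operator $D$ is an even derivation, and $D\sigma=\alpha$. Moreover,
$$\eta:=D\alpha=-\sum_{j,l}v_{ji}(u_{li})\;\bar\partial\rho_j\wedge\bar\partial\rho_l .$$

Each Poisson bracket $v_{ji}(u_{li})$ is holomorphic on the regular part of $V_i\cap V_j\cap V_l$. Since $X$ is normal, it extends holomorphically to all of $V_i\cap V_j\cap V_l$. The formula thus shows that $\eta$ extends to a smooth $\bar\partial$-closed $(0,2)$-form on the whole of $\tilde X$. Its Dolbeault class is $c\,\bar w$ for some $c\in\mathbb C$.

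### Step 3. The recursion

For $1\le k\le n$, the form $\sigma^{n-k+1}\alpha^{2k-1}$ has holomorphic degree $2n+1$, so it is zero. Applying $D$ gives
$$(n-k+1)\,\sigma^{n-k}\alpha^{2k}+(2k-1)\,\sigma^{n-k+1}\alpha^{2k-2}\eta=0$$
on $X_{\rm reg}$, and by continuity on $\tilde X$. Multiply by $\bar\sigma^{n-k}$ and integrate. All factors are $\bar\partial$-closed, so we may replace $\eta$ by $c\bar\sigma$. We obtain
$$(n-k+1)\,m_k+(2k-1)\,c\,m_{k-1}=0 .$$
The case $k=1$, together with (4), gives $c=-2q(\beta)$. Induction on $k$ then gives
$$m_k=\frac{(2k)!\,(n-k)!}{k!\,n!}\,q(\beta)^k .$$

Finally, expand $(\lambda w+\beta+\mu\bar w)^{2n}$ and keep the terms of type $(2n,2n)$:
$$\int_Xa^{2n}=\sum_{k=0}^n\frac{(2n)!}{(n-k)!^2\,(2k)!}(\lambda\mu)^{n-k}m_k=\binom{2n}{n}\sum_{k=0}^n\binom nk(\lambda\mu)^{n-k}q(\beta)^k .$$
By (4), this equals $\binom{2n}{n}q_X(a)^n$. ∎

**Remark.** The operator $D$ is contraction with a Kodaira–Spencer form. The proof is therefore an infinitesimal counterpart of the deformation argument of [Be83]. On manifolds, closely related pointwise identities appear in Rozansky–Witten theory; see [HS] and [BN, Prop. 1]. The point in the singular case is that $D\sigma$ and $D^2\sigma$ are smooth on $\tilde X$, although $D$ is defined only on $X_{\rm reg}$.

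## 6. The period map of the compact fibres

For a fibre of an admissible family, put
$$F^2H^2(X_s)=(\pi^*)^{-1}H^{2,0}(\tilde X_s).$$
Since $\pi^*$ is injective by Lemma 1, this agrees with the usual Hodge filtration.

**Corollary D ("Local Torelli, II" in [Ki]).** *Let $f$ be admissible with $S$ simply connected, and let $X=X_t$ be as in Theorem B. Suppose that $d\mathcal P_t$ is injective with one-dimensional cokernel, and that $R^2f_*\mathbb C$ is locally constant. Let $\mathcal P'(s)\subset H^2(X,\mathbb C)$ be the parallel transport of $F^2H^2(X_s)$.*

*Then $\mathcal P'$ is a holomorphic map to the quadric $Q=\{q_X=0\}\subset\mathbb P(H^2(X,\mathbb C))$, and it is locally biholomorphic at $t$. Moreover, the restriction map $r\colon H^2(X,\mathbb C)\to H^2(Y_t,\mathbb C)$ is bijective.*

*Proof.* Let $j\colon Y_t\to X$ be the inclusion. As in Lemma 1, the exponential sequence and (F3) give $j_*\mathbb Z=\mathbb Z$ and $R^1j_*\mathbb Z=0$. Hence $r$ is injective.

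By Lemma 1, Lemma 2(a) and Theorem C, each $F^2H^2(X_s)$ is a line, and it restricts onto the line $F^2H^2(Y_s)$. The natural map $R^2f_*\mathbb C\to\mathcal H^2$ takes values in horizontal sections. So $\mathcal P=\mathbb P(r)\circ\mathcal P'$. Thus $\mathcal P'$ is holomorphic and is an immersion at $t$.

The space $(R^{4n}f_*\mathbb C)_t=H^{4n}(X,\mathbb C)$ is spanned by the class of a local section of $g$. This class has integral 1 on every nearby fibre. Hence parallel transport near $t$ preserves $\int a^{2n}$. That integral vanishes on $F^2H^2(X_s)$ for reasons of type. By Theorem B, $\mathcal P'(s)\in Q$ for $s$ near $t$, and then for all $s$ by the identity theorem.

The quadric $Q$ is smooth at $\mathcal P'(t)=[w]$, because $q(w+\varepsilon\bar w)=\varepsilon$. Therefore
$$b_2(Y_t)-2=\dim S\le\dim Q=b_2(X)-2\le b_2(Y_t)-2 .$$
Equality holds throughout, which proves the remaining assertions. ∎

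## References

[BL21] B. Bakker, C. Lehn, *A global Torelli theorem for singular symplectic varieties*, J. Eur. Math. Soc. 23 (2021); arXiv:1612.07894.

[BL22] B. Bakker, C. Lehn, *The global moduli theory of symplectic varieties*, J. reine angew. Math. 790 (2022); arXiv:1812.09748.

[BS] C. Bănică, O. Stănăşilă, *Algebraic Methods in the Global Theory of Complex Spaces*, Wiley, 1976.

[Be83] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

[Be00] A. Beauville, *Symplectic singularities*, Invent. Math. 139 (2000).

[BMS] A. Bottini, E. Macrì, P. Stellari, *Hyper-Kähler varieties: Lagrangian fibrations, atomic sheaves, and categories*, arXiv:2603.23033.

[BN] M. Britze, M. A. Nieper, *Hirzebruch–Riemann–Roch formulae on irreducible symplectic Kähler manifolds*, arXiv:math/0101062.

[DJ] P. Du Bois, P. Jarraud, *Une propriété de commutation au changement de base des images directes supérieures du faisceau structural*, C. R. Acad. Sci. Paris Sér. A 279 (1974).

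[Fu] A. Fujiki, *On the de Rham cohomology group of a compact Kähler symplectic manifold*, Adv. Stud. Pure Math. 10 (1987).

[Gr] P. Griffiths, *Periods of integrals on algebraic manifolds II*, Amer. J. Math. 90 (1968).

[HS] N. Hitchin, J. Sawon, *Curvature and characteristic numbers of hyper-Kähler manifolds*, Duke Math. J. 106 (2001).

[KO] N. Katz, T. Oda, *On the differentiation of de Rham cohomology classes with respect to parameters*, J. Math. Kyoto Univ. 8 (1968).

[Ki] T. Kirschner, *Irreducible symplectic complex spaces*, arXiv:1210.4197.

[Kl] S. Kleiman, *Les théorèmes de finitude pour le foncteur de Picard*, SGA 6, Exposé XIII, Lecture Notes in Math. 225 (1971), 616–666.

[KM] J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).

[Ma] D. Matsushita, *Fujiki relation on symplectic varieties*, preprint, 2001.

[Me] G. Menet, *Global Torelli theorem for irreducible symplectic orbifolds*, arXiv:1805.12426.

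[Na] Y. Namikawa, *Extension of 2-forms and symplectic varieties*, J. reine angew. Math. 539 (2001).

[Oh] T. Ohsawa, *Hodge spectral sequence and symmetry on compact Kähler spaces*, Publ. RIMS 23 (1987), 613–625.

[Pa] V. P. Palamodov, *Deformations of complex spaces*, Russian Math. Surveys 31 (1976).

[Sc] M. Schwald, *Fujiki relations and fibrations of irreducible symplectic varieties*, Épijournal Géom. Algébrique 4 (2020), Article 7.

[Va] J. Varouchas, *Kähler spaces and proper open morphisms*, Math. Ann. 283 (1989).
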